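\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{Holonomy groups and thickened curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

By the theorem of Narasimhan--Seshadri \cite{NS}, a stable vector bundle on a
compact Riemann surface has a natural parallel transport. (If the degree is not
zero, one point $c$ has to be removed; see (\ref{ns}).) In higher dimensions a
stable bundle $E$ is rarely flat, but by Mehta--Ramanathan \cite{MR} it stays
stable on many curves. Each such curve through a point $x$ gives a subgroup of
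$GL(E_x)$.

Balaji and Koll\'ar \cite{BK08} proved that, up to Zariski closure, one very
general curve accounts for all of these subgroups, and that the resulting group
controls the tensor powers and the structure group of $E$. We give a short proof
of their theorem in its general form.

Throughout, $X$ is a normal complex projective variety of dimension $d$ with an
ample line bundle $\cO(1)=\cO(H)$, and $E$ is a $\mu$-stable reflexive sheaf of
rank $r$. Let $U\subset X$ be the open set where $X$ is smooth and $E$ is locally
free, and fix $x\in U$. The {\it tensor bundles} of $E$ are the bundles
$$
T^{m,n}:=E^{\otimes m}\otimes (E^*)^{\otimes n}|_U .
$$
Such a bundle has degree $0$ iff $(m-n)\deg E=0$. A {\it CI curve} of type
$(a_1,\dots,a_{d-1})$ is a one-dimensional zero scheme $Z(f_1,\dots,f_{d-1})$,
with $f_i\in H^0(X,\cO(a_i))$, that is contained in $U$. It may be reducible or
nonreduced. {\it Very general} means outside countably many proper closed subsets
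of the parameter space. Reductive groups need not be connected.

\begin{thm}[Balaji--Koll\'ar]\label{main}
Exclude the case where $X=\PP^1$ and $\deg E\neq0$. There is a reductive group
$H_x(E)\subset GL(E_x)$ with the following properties. Each of the first two
determines it.
\begin{enumerate}
\item Consider all maps $\nu:(B,y)\to (X,x)$ from smooth projective curves such
that $E$ is locally free along $\nu(B)$ and $\nu^*E$ is polystable. The images of
their Narasimhan--Seshadri representations $\pi_1(B\setminus c,y)\to GL(E_x)$ lie
in $H_x(E)$, and no smaller algebraic subgroup contains them all.
\item There is a $b$ such that, if all $b_i\geq b$, then for a very general CI
curve $C\ni x$ of type $(b_1,\dots,b_{d-1})$ and very general $c\in C$, the image
of $\pi_1(C\setminus c,x)$ has Zariski closure $H_x(E)$.
\item Taking the fiber at $x$ is a bijection from the direct summands of the
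reflexive hull of $E^{\otimes m}\otimes (E^*)^{\otimes n}$ to the
$H_x(E)$-invariant subspaces of $T^{m,n}_x$.
\item The structure group of $E|_U$ reduces to $H_x(E)$. Every reductive group to
which it reduces contains a conjugate of $H_x(E)$.
\end{enumerate}
If $\det E\cong\cO_X$, then $H_x(E)\subset SL(E_x)$.
\end{thm}

\begin{rem}
(1) This is \cite[Thm.~20]{BK08}, and it contains \cite[Thm.~1]{BK08}, where
$U=X$ and $\det E\cong\cO_X$. In that case the point $c$ plays no role. Note also
that, by (\ref{main}.2), one gets the same group in (\ref{main}.1) using only
curves $C\subset X$ on which $E$ is stable.

(2) In the excluded case $E$ is a line bundle, and (\ref{main}.2) fails because
$\PP^1\setminus c$ is simply connected.
\end{rem}

We deduce (\ref{main}) from a statement in which no group appears.

\begin{thm}\label{lef}
There is a $b$ with the following property. If all $b_i\geq b$ and $C\ni x$ is a
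very general CI curve of type $(b_1,\dots,b_{d-1})$, then the restriction map
$$
H^0(U,T)\to H^0(C,T|_C)
$$
is bijective for every tensor bundle $T$ of degree $0$.
\end{thm}

For one $T$ at a time this is a statement of Enriques--Severi type. The difficulty
is to make $b$ independent of $T$. We fix one curve and thicken it. The sections
over the successive thickenings, for all $T$ together, are recorded by a
decreasing chain of integral domains. Each is the kernel of a derivation on the
preceding one, so every strict inclusion lowers the transcendence degree, and the
chain stops. Semicontinuity of $h^0$ then takes us from a thickened curve to a
smooth one.

\begin{say}[Comparison with earlier proofs]
The proof in \cite{BK08} studies how monodromy groups vary with the curve. It
constructs a generic monodromy group scheme, controls its limits by the continuity
of the Narasimhan--Seshadri correspondence and by Richardson's theorem on families
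of subgroups, and applies restriction theorems to the summands of tensor bundles.
The same argument is invoked for polystable sheaves in \cite[Thm.~3.1]{La26a}.

Balaji and Parameswaran \cite{BP} gave a second proof, for bundles of degree $0$
on smooth varieties. It rests on a Tannakian category of semistable bundles, the
Bogomolov--Langer restriction theorem and the theory of finite linear groups. For
surfaces, \cite{BK12} outlines a third argument. It uses parallel transport around
polygons of curves, the Lefschetz theorem for $\pi_1$, a lemma on generators of
dense subgroups, and the semicontinuity results of \cite{BK08}. These two papers
give effective values of $b$, which neither \cite{BK08} nor our proof does. The
minimal reductive structure group was found by Bogomolov \cite{Bo}, and Biswas
\cite{Bi} related it to the Hermite--Einstein connection.

In the proof below no group or representation ever varies in a family, and
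component groups need no separate treatment. The deep inputs are the two needed to
state the theorem: Narasimhan--Seshadri, used on one curve at a time, and
Mehta--Ramanathan, used for $E$ alone.

Several ideas are borrowed. Recovering a reductive group from its invariant
tensors, as in Section 2, is the usual Tannakian method. A symmetric algebra on
$E^{\oplus r}$ and a degeneration to a multiple curve both occur in \cite{BK08},
where the multiple curve is at once replaced by a smooth cyclic cover. That the
kernel of a derivation is algebraically closed is a classical fact. The step that
appears to be new is to keep the nilpotents and apply this fact to them, in
(\ref{key}).
\end{say}

\section{Sections on thickened curves}

\begin{say}[Unitary flat bundles]\label{ns}
Let $V$ be a polystable bundle of rank $r$ and degree $e$ on a smooth connected
projective curve $B$, and let $y\neq c$ be points of $B$. By \cite{NS}, $V$ has a
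flat connection that is unitary on $B\setminus c$ and has at worst a logarithmic
pole at $c$, with scalar residue $-e/r$. Its monodromy
$\rho:\pi_1(B\setminus c,y)\to GL(V_y)$ is the {\it Narasimhan--Seshadri
representation}. It is irreducible if $V$ is stable. If $(m-n)e=0$, the induced
connection on $V^{\otimes m}\otimes (V^*)^{\otimes n}$ has no pole, so this bundle
is unitary flat on all of $B$. The same holds for $(\det V)(-e[c])$.

A unitary flat bundle $F$ on $B$ is polystable of degree $0$, and its holomorphic
sections are parallel. This has the following consequences.
\begin{enumerate}
\item Evaluation at $y$ identifies $H^0(B,F)$ with the monodromy invariants in
$F_y$. If $L$ is a line bundle of negative degree, then $H^0(B,F\otimes L)=0$.
\item Homomorphisms between unitary flat bundles are parallel. Hence direct
summands are again unitary flat, and a homomorphism that is injective on one fiber
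is a split injection.
\item If $\cO_B$ is a direct summand of $T=V^{\otimes m}\otimes (V^*)^{\otimes n}$,
then $(m-n)e=0$. Indeed, $T$ is then a summand of the unitary flat bundle
$T\otimes T^*$, so it has degree $0$.
\end{enumerate}
\end{say}

\begin{defn}
A CI curve $C$ is {\it good} if it is smooth and connected and $E|_C$ is stable.
By (\ref{ns}), tensor bundles of degree $0$ are unitary flat on every good curve.
If a CI curve $C$ has ideal sheaf $I$, then $C_k$ denotes the subscheme defined by
$I^k$.
\end{defn}

If $d=1$, the only CI curve is $X$ and everything in the rest of this section is
trivial, so assume that $d\geq2$. We use the following forms of the theorems of
Mehta--Ramanathan and Grothendieck--Lefschetz. For completeness, they are proved
in Section 3.

\begin{lem}\label{mr}
For every finite set $\Sigma\subset U$ there is an $a\geq1$ such that, if all
$b_i\geq a$, the general CI curve of type $(b_1,\dots,b_{d-1})$ through $\Sigma$
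is good.
\end{lem}

\begin{lem}\label{gr}
Let $C$ be a CI curve and $F$ a vector bundle on $U$. A section of $F|_C$ that
lifts to every $C_k$ extends to $U$.
\end{lem}

The next result is the main step.

\begin{prop}\label{key}
Let $C\ni x$ be a good curve. There is a $k\geq 1$ such that, for every tensor
bundle $T$ of degree $0$,
\begin{enumerate}
\item a section of $T$ over $U$ that vanishes at $x$ is zero, and
\item a section of $T|_C$ that lifts to $C_k$ extends to $U$.
\end{enumerate}
\end{prop}

Proof. Consider the sheaf of commutative algebras on $U$
$$
\cA:=\bigoplus_{(m-n)\deg E=0}\cA^{m,n},\qquad
\cA^{m,n}:=S^m\bigl(E^{\oplus r}\bigr)\otimes S^n\bigl((E^*)^{\oplus r}\bigr).
$$
For a vector space $V$ of dimension $r$, the $GL(V)$-modules $V^{\otimes m}$ and
$S^m(V^{\oplus r})$ have the same irreducible constituents, by Cauchy's formula
\cite[Lecture 6]{FH}. Thus each of $T^{m,n}$ and $\cA^{m,n}$ is a direct summand
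of a sum of copies of the other. So the summands $\cA^{m,n}$ of $\cA$ are unitary
flat on $C$, and it is enough to prove (1) and (2) for them.

Set $A_k:=H^0(C_k,\cA|_{C_k})$. If $C$ has type $(a_i)$, then
$I^k/I^{k+1}=S^k\bigl(\bigoplus_i\cO_C(-a_i)\bigr)$ is a sum of line bundles of
negative degree for $k\geq1$. By (\ref{ns}.1), $\cA\otimes I^k/I^{k+1}$ has no
nonzero sections, and we get exact sequences
$$
0\to A_{k+1}\to A_k\stackrel{\delta}{\longrightarrow}
M_k:=H^1\bigl(C,\cA\otimes I^k/I^{k+1}\bigr).
$$
Again by (\ref{ns}.1), $A_1$ injects into the fiber $\cA_x$, which is a subring of
a polynomial ring in $2r^2$ variables. Hence
$$
\cA_x\supset A_1\supset A_2\supset\cdots
$$
is a chain of integral domains of transcendence degree at most $2r^2$ over $\CC$.
In particular, a section over $U$ that vanishes at $x$ vanishes on every $C_k$, so
it is zero. This proves (1).

The map $\delta$ is a derivation into the $A_1$-module $M_k$. Indeed, if
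$s_\alpha$ are local lifts of $s\in A_k$ to $C_{k+1}$, then $\delta(s)$ is the
class of the cocycle $s_\alpha-s_\beta$, and
$$
s_\alpha t_\alpha-s_\beta t_\beta=
s_\alpha(t_\alpha-t_\beta)+t_\beta(s_\alpha-s_\beta).
$$

The $A_1$-module $M_k$ is torsion free. Indeed, multiplication by a nonzero
$s\in A_1$ maps any finite partial sum of $\cA|_C$ into another one. This map is
injective on the fiber at $x$, hence it is a split injection by (\ref{ns}.2). It
therefore stays injective after tensoring with $I^k/I^{k+1}$ and taking $H^1$.

Now let $s\in A_k$ be algebraic over $A_{k+1}$, and let $P\neq0$ be a polynomial
of least degree with coefficients in $A_{k+1}$ such that $P(s)=0$. Then
$$
0=\delta\bigl(P(s)\bigr)=P'(s)\,\delta(s),
$$
and $P'(s)\neq0$ since the characteristic is $0$. Thus $\delta(s)=0$, that is,
$s\in A_{k+1}$.

So the transcendence degree drops whenever $A_{k+1}\neq A_k$, and this can happen
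only finitely often. Choose $k$ such that $A_l=A_k$ for all $l\geq k$. A section
of $\cA^{m,n}|_C$ that lifts to $C_k$ then lifts to every $C_l$, and it extends to
$U$ by (\ref{gr}). \qed

\begin{say}[Proof of (\ref{lef})]
Take $a$ as in (\ref{mr}) for $\Sigma=\{x\}$. Let $f=(f_i)$ and $g=(g_i)$ be
$(d-1)$-tuples of sections vanishing at $x$, with $\deg f_i=a$ and
$\deg g_i=e_i\geq a$. Call the schemes $Z(h_1,\dots,h_{d-1})$ with
$h_i\in\{f_i,g_i\}$ the {\it mixed curves}. For given $(e_i)$ and general $(f,g)$
they are all good. There are only countably many $(e_i)$, so we can fix one $f$
such that, for every $(e_i)$, some $g$ makes all mixed curves good.

Apply (\ref{key}) to $C:=Z(f)$ to get $k$, and set $b:=(k+1)a$. Given $b_i\geq b$,
choose such a $g$ for $e_i:=b_i-ka$ and put
$$
D:=Z\bigl(f_1^kg_1,\dots,f_{d-1}^kg_{d-1}\bigr).
$$
Its support is the union of the mixed curves. Thus $D$ is a CI curve of type
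$(b_i)$ through $x$, and it contains $C_k$.

If $Z(uv,w)$ is a CI curve, where $w$ stands for the other $d-2$ equations, then
its equations form a regular sequence, since $U$ is smooth. This gives an exact
sequence
$$
0\to\cO_{Z(v,w)}(-\deg u)\stackrel{u}{\longrightarrow}\cO_{Z(uv,w)}
\to\cO_{Z(u,w)}\to0 .
$$
Splitting off the factors of the equations of $D$ one by one, we see that the
kernel of $\cO_D\to\cO_C$ has a finite filtration with quotients $\cO_B(-j)$,
where $B$ is a mixed curve and $j>0$.

Let $T$ be a tensor bundle of degree $0$. By (\ref{ns}.1), no $T|_B(-j)$ has a
nonzero section, so $H^0(D,T|_D)\to H^0(C,T|_C)$ is injective. Every section in
its image lifts to $C_k$, hence extends to $U$ by (\ref{key}.2). Therefore
$$
h^0(D,T|_D)\leq h^0(U,T).
$$

The CI curves of type $(b_i)$ through $x$ form a flat projective family over an
open subset of a vector space. By semicontinuity, $h^0(C',T|_{C'})\leq h^0(U,T)$
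for a general member $C'$. On the other hand, $H^0(U,T)\to H^0(C',T|_{C'})$ is
injective by (\ref{key}.1), so it is bijective. As there are countably many $T$,
a very general $C'$ works for all of them. \qed
\end{say}

\section{The holonomy group}

\begin{say}[Invariant tensors]\label{inv}
The Zariski closure of a subgroup of a unitary group is reductive. For a reductive
group $K\subset GL(E_x)$ we use two standard facts.
\begin{enumerate}
\item For every $K$-invariant $0\neq v\in T^{m,n}_x$ there is a $K$-invariant
$w\in T^{n,m}_x$ with $\langle v,w\rangle=1$.
\item An element of $GL(E_x)$ that fixes all $K$-invariant vectors in all the
$T^{m,n}_x$ lies in $K$.
\end{enumerate}
The first follows from complete reducibility. For the second, by Chevalley's
theorem $K$ is the stabilizer of a line in a sum of tensor spaces, and a
$K$-equivariant projection onto this line is a sum of invariant tensors
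(cf.\ \cite[Prop.~3.1]{De}).
\end{say}

\begin{defn}
A section $s\in H^0(U,T^{m,n})$ is {\it split} if $\langle s,t\rangle=1$ for some
$t\in H^0(U,T^{n,m})$. Let $G\subset GL(E_x)$ be the algebraic subgroup that fixes
$s(x)$ for every split section $s$ of every tensor bundle.
\end{defn}

\begin{say}[Proof of (\ref{main})]
We show that $H_x(E):=G$ has the required properties. A trivialization of $\det E$
gives a split section of $T^{r,0}$, so the last assertion is clear.
\medskip

{\it Every monodromy group lies in $G$.}
Let $\nu$ be as in (\ref{main}.1) and let $\langle s,t\rangle=1$. Since $X$ is
normal, $s$ and $t$ extend to the open set where $E$ is locally free. Thus
$\nu^*s$ spans a trivial direct summand of a tensor bundle of $\nu^*E$. By
(\ref{ns}.3) the connection on this tensor bundle has no pole, so $\nu^*s$ is
parallel. Hence the monodromy fixes $s(x)$.
\medskip

{\it Density.}
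Let $C$ be a good curve as in (\ref{lef}), and let $M\subset G$ be the Zariski
closure of the image of $\rho:\pi_1(C\setminus c,x)\to GL(E_x)$. It is reductive.

Suppose first that $\deg E\neq0$, so that $e:=\deg E|_C\neq0$. We check, as in
\cite{BK08}, that $M$ contains the scalars. The genus of $C$ is positive, by
assumption if $d=1$, and by adjunction after increasing $b$ if $d\geq2$. So
$(\det E|_C)(-e[c])$ is torsion for only countably many $c$. For all other $c$ the
image of $\det\rho$ is infinite, hence the trace is nonzero on the Lie algebra of
$M$. By complete reducibility it is nonzero on some $M$-invariant element of this
Lie algebra. That element is a scalar, since $\rho$ is irreducible.

Consequently, whatever $\deg E$ is, an $M$-invariant tensor $v\neq0$ can occur
only in a $T^{m,n}_x$ with $(m-n)\deg E=0$. Choose $w$ as in (\ref{inv}.1). By
(\ref{ns}.1) and (\ref{lef}), $v$ and $w$ are the values at $x$ of sections $s$
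and $t$ over $U$. The function $\langle s,t\rangle$ extends to $X$, so it is the
constant $1$. Thus $s$ is split and $G$ fixes $v$. By (\ref{inv}.2), $G=M$.

This proves that $G$ is reductive and satisfies (\ref{main}.1) and (\ref{main}.2).
Combined with (\ref{lef}), it also shows that evaluation at $x$ gives
$H^0(U,T)\cong T_x^G$ for every tensor bundle $T$ of degree $0$.
\medskip

{\it Direct summands.}
For any tensor bundle $T$, the tensor bundle $T\otimes T^*$ has degree $0$. So
evaluation at $x$ is an isomorphism of algebras
$$
\End(T)\cong\End_G(T_x).
$$
The left side is also the endomorphism algebra of the reflexive hull on $X$. The
direct summands of this hull are the images of the idempotents on the left. Since
$G$ is reductive, the invariant subspaces are the images of the idempotents on the
right. On either side, two idempotents $p,q$ have the same image iff $pq=q$ and
$qp=p$. This proves (\ref{main}.3).
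\medskip

{\it The structure group.}
Choose a finite tuple $s=(s_1,\dots,s_l)$ of split sections such that $G$ is the
stabilizer of $s(x)$. By (\ref{mr}), any $z\in U$ lies on a good curve through
$x$. We saw that $s$ is parallel on this curve, so parallel transport gives an
isomorphism $E_x\to E_z$ taking $s(x)$ to $s(z)$. Therefore the equivariant
morphism
$$
\bigl(\psi:E_x\stackrel{\sim}{\to}E_z\bigr)\mapsto\psi^{-1}\bigl(s(z)\bigr)
$$
maps the frame bundle of $E|_U$ to the orbit of $s(x)$, which is $GL(E_x)/G$. Such
a morphism is a reduction of the structure group to $G$.

Conversely, assume that the structure group reduces to a reductive group $K$. A
point of the principal $K$-bundle above $x$ identifies $K$ with a subgroup of
$GL(E_x)$. Every $K$-invariant tensor $v\neq0$ then defines a section over $U$
with value $v$ at $x$, and this section is split by (\ref{inv}.1). So $G$ fixes
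$v$, and $G\subset K$ by (\ref{inv}.2). This proves (\ref{main}.4). \qed
\end{say}

\section{Two restriction lemmas}

It remains to justify (\ref{mr}) and (\ref{gr}). Neither statement is new. The
first is used without proof in \cite{BK08}; for results of this kind see
\cite{BK12}, \cite{Gra} and \cite[App.~A]{La26a}. We derive it by degenerating to
a reducible curve, following the method of \cite{MR} and \cite[Sec.~7.2]{HL}. The
second is a case of the Lefschetz condition of \cite{SGA2}, and we use the
familiar reduction to a line in $\PP^d$.

\begin{say}[Proof of (\ref{mr})]
We quote the Mehta--Ramanathan theorem in its weakest form: {\it there is one type
$(a_1,\dots,a_{d-1})$, with all $\cO(a_i)$ very ample, whose general CI curve is
good.} (See \cite{MR}. For singular $X$, apply \cite[Thm.~5.2]{La04} repeatedly on
a resolution, or use \cite[Thm.~5.7]{La26b}.)

Let all $b_i$ be large. By Bertini's theorem, the general CI curve of type $(b_i)$
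through $\Sigma$ is smooth and connected. Stability is an open condition, so it is
enough to show that $E$ is stable on one smooth connected member. Assume that it
is stable on none.

Fix $l$ such that $I_\Sigma(e)$ is globally generated for all $e\geq l$, and write
$b_i=k_ia_i+e_i$ with $l\leq e_i<l+a_i$. Let $D$ be the CI curve whose $i$th
equation is the product of $k_i$ general sections of $\cO(a_i)$ and one general
section of $I_\Sigma(e_i)$. It passes through $\Sigma$, and its cycle is
$$
[D]=B_1+\dots+B_N+R,\qquad N=\textstyle\prod_i k_i,
$$
where the $B_j$ are distinct good curves and $R$ is an effective cycle containing
none of them. Since the $e_i$ are bounded,
$$
\frac{(H\cdot R)}{N}=
\Bigl(\prod_i\Bigl(a_i+\frac{e_i}{k_i}\Bigr)-\prod_i a_i\Bigr)(H^d)
\longrightarrow0\quad\mbox{as }\min_i b_i\to\infty .
$$

Deform $D$ to smooth connected CI curves through $\Sigma$ in a one-parameter
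family. By our assumption and the openness of stability, $E$ is not stable on the
geometric generic fiber. So, after a finite base change, the pull-back of $E$ to
the generic fiber has a subbundle $W$ of some rank $0<p<r$ with
$\deg(W\otimes E^*)\geq0$.

Let $\pi:Y\to U$ be the Grassmann bundle of $p$-dimensional subspaces of $E$, with
tautological subbundle $\cW$, and set $\lambda:=c_1(\cW\otimes\pi^*E^*)$. Then $W$
lifts the generic fiber to $Y$. Since $\pi$ is proper, this lift specializes to an
effective cycle $\Gamma$ of complete curves with
$$
\pi_*\Gamma=[D]\quad\mbox{and}\quad(\lambda\cdot\Gamma)\geq0 .
$$
Each $B_j$ is smooth and has multiplicity $1$ in $[D]$. Hence
$\Gamma=\sum_j\Gamma_j+\Gamma'$, where $\Gamma_j$ is a section of $\pi$ over $B_j$
and $\Gamma'$ is effective with $\pi_*\Gamma'=R$. As $E|_{B_j}$ is stable,
$(\lambda\cdot\Gamma_j)\leq-1$.

Fix $q\geq0$, independent of the $b_i$, such that $T^{1,1}(q)$ is globally
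generated. Dualizing, we see that $\cW\otimes\pi^*E^*\subset\pi^*T^{1,1}$ is a
subbundle of a sum of copies of $\pi^*\cO(q)$. Thus
$(\lambda\cdot\Gamma')\leq r^2q\,(H\cdot R)$. Altogether
$$
0\leq-N+r^2q\,(H\cdot R),
$$
which is false once all $b_i$ are large enough. \qed
\end{say}

\begin{say}[Proof of (\ref{gr})]
Suitable powers of the equations of $C$ are sections of one very ample $\cO(e)$.
Together with two general sections they define a finite surjection
$\pi:X\to\PP^d$. The preimage of the line $L:=Z(z_1,\dots,z_{d-1})$ has the same
support as $C$. Set $L_k:=Z(z_1^k,\dots,z_{d-1}^k)$.

Let $\bar F$ be the reflexive extension of $F$ to $X$. Then $\pi_*\bar F$ is
reflexive. It is locally free near $L$, because $\pi$ is flat on the smooth
variety $U$. Dualizing a presentation of $(\pi_*\bar F)^*$ gives an exact sequence
$$
0\to\pi_*\bar F\to{\mathcal P}\to{\mathcal Q},
$$
where ${\mathcal P}$ and ${\mathcal Q}$ are sums of line bundles. Near $L$ the
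presentation splits locally, so this sequence stays exact on every $L_k$.

Since $L_k$ is a complete intersection of positive dimension, the map
$H^0(\PP^d,\cO(j))\to H^0(L_k,\cO_{L_k}(j))$ is surjective, and it is bijective
for $k>j$. Applying this to ${\mathcal P}$ and ${\mathcal Q}$ and taking kernels,
we obtain for large $k$ that
$$
H^0(U,F)=H^0(\PP^d,\pi_*\bar F)\cong H^0\bigl(L_k,(\pi_*\bar F)|_{L_k}\bigr)
=H^0\bigl(\pi^{-1}L_k,F|_{\pi^{-1}L_k}\bigr).
$$
Finally, $C\subset\pi^{-1}L_k\subset C_l$ for some $l$. So a section of $F|_C$
that lifts to $C_l$ extends to $U$. \qed
\end{say}

\end{document}
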